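# Lattès basins without theta theory: a short proof of Dupont's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupont proved that the basin of a polynomial lift of a Lattès map of $\mathbb P^k$ is bounded by a finite quotient of a compact spherical hypersurface, and he gave equations for the singularities. We give a short, self-contained proof of the full theorem. We lift the uniformizing map $\mathbb C^k\to\mathbb P^k$ so that the Green function becomes a Hermitian form. Such a lift is unique up to a constant, and this uniqueness yields both the line bundle and the local equations. Neither the theory of theta functions nor that of reflection groups is used.

## 1. The theorem, and what is new

### Notation

Let $A=\mathbb C^k/\Gamma$ be a complex torus, and write $\dot x$ for the class of $x$. Let $\sigma:A\to\mathbb P^k$ be a ramified Galois covering with finite group $G$, so that $\sigma$ identifies $A/G$ with $\mathbb P^k$. As usual, holomorphic functions on a quotient are invariant holomorphic functions upstairs.

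An endomorphism $f$ of $\mathbb P^k$ of degree $d\ge2$ is a *Lattès map* induced by $\sigma$ if $f\circ\sigma=\sigma\circ D$ for some holomorphic, hence affine, map $D:A\to A$. We do not assume that $D$ is expanding. Let $F:\mathbb C^{k+1}\to\mathbb C^{k+1}$ be any homogeneous polynomial lift of $f$, let $\Omega_F=\{z:F^n(z)\to0\}$, and let $T$ be the Green current of $f$.

Hermitian forms are linear in the second variable, and $dd^cH$ means $dd^c$ of $x\mapsto H(x,x)$. A *type* $(H,\alpha)$ consists of a Hermitian form $H$ on $\mathbb C^k$ and a map $\alpha:\Gamma\to S^1$ such that
$$\operatorname{Im}H(\Gamma,\Gamma)\subset\mathbb Z,\qquad \alpha(\gamma+\delta)=\alpha(\gamma)\alpha(\delta)(-1)^{\operatorname{Im}H(\gamma,\delta)}.$$
The line bundle $L(H,\alpha)$ on $A$ is the quotient of $\mathbb C^k\times\mathbb C$ by
$$(x,u)\sim(x+\gamma,e_\gamma(x)u),\qquad e_\gamma(x)=\alpha(\gamma)\,e^{\pi H(\gamma,x)+\frac\pi2H(\gamma,\gamma)}.$$
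Its points are written $\{x,u\}$, and $L(H,\alpha)^-$ is the complement of the zero section.

A real hypersurface is *spherical* if it is locally biholomorphically equivalent to the unit sphere. If $H$ is negative definite, the quadric
$$\operatorname{Re}w-H(x,x)=0 \tag{1}$$
is spherical. Indeed, in linear coordinates where $H(x,x)=-\|x\|^2$, the Cayley map $(x,w)\mapsto(2x,1+w)/(1-w)$ sends it into the unit sphere.

### Statement

**Theorem** (Dupont [Du, Théorème 1.1]).

**(a)** *There are a type $(H,\alpha)$ with $H$ negative definite, a compact spherical hypersurface $\Sigma\subset L(H,\alpha)^-$, and a Galois covering $\tilde\sigma:L(H,\alpha)^-\to\mathbb C^{k+1}\setminus\{0\}$ inducing $\sigma$ on the bases, such that*
$$\tilde\sigma(\Sigma)=\partial\Omega_F,\qquad \sigma^*T=-\tfrac\pi2\,dd^cH .$$

**(b)** *Let $z_0=\tilde\sigma\{x_0,u_0\}\in\partial\Omega_F$. Let $K$ be the stabilizer of $\dot x_0$ in $G$, acting on $\mathbb C^k$ by its linear parts. There is a biholomorphism $\Phi:\mathbb C^k/K\to\mathbb C^k$ whose components are algebraically independent homogeneous generators of the algebra of $K$-invariant polynomials. In suitable holomorphic coordinates $(y,w)\in V_0\times(\mathbb C,0)$ centred at $z_0$, where $V_0$ is a neighbourhood of $0$ in $\mathbb C^k$, the boundary $\partial\Omega_F$ has the equation*
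$$\operatorname{Re}w-H\big(\Phi^{-1}(y),\Phi^{-1}(y)\big)=0 .$$
*If $K$ is trivial, $\partial\Omega_F$ is spherical near $z_0$.*

### Previous work

For $k=1$ this description is due to Berteloot and Loeb [BL1], and Ueda had treated a special case (see [Du, §1]). In every dimension, Berteloot and Loeb [BL2] characterized Lattès maps by the smoothness and strict positivity of $T$ on an open set. Dinh [Di] proved a related rigidity theorem in terms of the boundary of the basin.

The only proof of the full theorem that I know is Dupont's, and later work such as [BD] refers to his paper for these domains. The proof occupies §§2–4 of [Du] and has four stages.

1. It quotes the theorem that a map $A\to\mathbb P^k$ is given by normalized theta functions of one type (or, alternatively, the Appell–Humbert theorem). It also quotes the fact that the type of a finite map is definite.
2. It computes how types transform under affine maps, lifts $D$ to $L(H,\alpha)$, matches this lift with $F$, and normalizes a metric that the lift raises to the $d$-th power.
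3. It lifts $G$ to $L(H,\alpha)$ with explicit multipliers and solves for the equivariant local trivializations.
4. It obtains $\Phi$ from theorems of Prill [P], Shephard–Todd [ST] and Cartan [C].

### What is new

The statement is Dupont's. The contribution here is a proof that uses none of the theorems quoted in stages 1 and 4, and needs neither the lifted dynamics of stage 2 nor the computations of stage 3.

We reverse the order of the argument. We first show directly that $\sigma^*T$ has constant coefficients. We then apply the following observation three times: to construct the lift, to construct the bundle, and to find the local equation.

> **Uniqueness principle.** Let $s,s'$ be holomorphic maps from a connected open set to $\mathbb C^{k+1}\setminus\{0\}$ with the same projection to $\mathbb P^k$. If $G_F\circ s=G_F\circ s'$, where $G_F$ is the Green function, then $s'=cs$ for a constant $c$ of modulus one.

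Indeed, $s'=cs$ for a holomorphic function $c$. By (2) below $|c|\equiv1$, so $c$ is constant.

The tools used are basic calculus with currents, the monodromy theorem, the inverse function theorem, and the fact that a continuous real function killed by $dd^c$ is locally the real part of a holomorphic function.

Some ingredients are borrowed. The use of $\sigma^*\mathcal O(-1)$ and its natural $G$-action comes from [Du], where the approach is credited to Loeb. The factor in (4) is the classical translation factor for theta functions, and it also appears in Dupont's trivializations. The link between canonical metrics on abelian varieties and translation-invariant curvature is classical [MB]. Lemma 3 is also classical, and our proof is an analytic version of the standard argument that a graded algebra regular at its vertex is a polynomial algebra.

## 2. The normalized lift

We first recall the Green function. Since $\log\|F(z)\|-d\log\|z\|$ is bounded, the limit $G_F=\lim d^{-n}\log\|F^n\|$ is uniform on $\mathbb C^{k+1}\setminus\{0\}$. It satisfies
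$$G_F(\lambda z)=\log|\lambda|+G_F(z),\qquad G_F\circ F=d\cdot G_F. \tag{2}$$
Thus $\varphi=G_F-\log\|\cdot\|$ is a continuous function on $\mathbb P^k$, and $\log\|F^n\|=d^nG_F+O(1)$. Together with (2), this gives
$$\Omega_F\setminus\{0\}=\{G_F<0\},\qquad \partial\Omega_F=\{G_F=0\}.$$
The Green current is $T=\omega+dd^c\varphi$, where $\omega$ is the Fubini–Study form with potential $\log\|z\|$. Its pull-back by a holomorphic map is $dd^c(G_F\circ s)$, where $s$ is any local holomorphic lift of that map to $\mathbb C^{k+1}\setminus\{0\}$. In particular, $f^*T=d\cdot T$.

Put $p(x)=\sigma(\dot x)$, and lift $D$ to an affine map $D(x)=Mx+b$ of $\mathbb C^k$ with $M\Gamma\subset\Gamma$. The matrix $M$ is invertible, because $p\circ D=f\circ p$ has discrete fibres.

**Lemma 1.** *There is a negative definite Hermitian form $H$ such that $p^*T=dd^cQ$, where $Q(x)=-\frac\pi2H(x,x)$.*

*Proof.* The current $S=p^*T$ is $\Gamma$-periodic and satisfies $D^*S=d\cdot S$. Let $\tau_a$ be translation by $a$, and let
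$$\overline S=\int_A\tau_a^*S\,da$$
be the average of $S$ for the Haar probability measure. It has constant coefficients.

Averaging commutes with $dd^c$ and turns $\varphi\circ p$ into a constant, so $\overline S$ is also the average of $p^*\omega$. The form $p^*\omega$ is semipositive, and it is positive definite on the nonempty open set where $p$ is unramified. Hence $\overline S=dd^cQ$ for a positive definite Hermitian quadratic form $Q$. This defines $H$.

Averaging also commutes with $D^*$, because $D\circ\tau_a=\tau_{Ma}\circ D$ and the surjective endomorphism $M$ of $A$ preserves Haar measure. So $D^*\overline S=d\cdot\overline S$, that is, $Q\circ M=d\cdot Q$. Consequently $M^{-n}\to0$, and $\bigcup_nM^{-n}\Gamma$ is dense in $\mathbb C^k$.

Finally, $S=d^{-n}(D^n)^*S$ is invariant under translation by $M^{-n}\Gamma$, for every $n$. By continuity it is invariant under all translations, so $S=\overline S$. ∎

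**Lemma 2.** *The map $p$ has a holomorphic lift $\theta:\mathbb C^k\to\mathbb C^{k+1}\setminus\{0\}$ such that*
$$G_F\circ\theta=Q. \tag{3}$$

*Proof.* On a small ball, take any holomorphic lift $s$ of $p$. By Lemma 1, $G_F\circ s-Q=\operatorname{Re}h$ with $h$ holomorphic. Then $e^{-h}s$ is a lift satisfying (3) on the ball.

By the uniqueness principle, any germ of a lift satisfying (3) at a point of this ball is a constant multiple of $e^{-h}s$, and so extends to the ball. Such germs therefore continue along all paths. Since $\mathbb C^k$ is simply connected, the monodromy theorem gives $\theta$. ∎

We can recentre $\theta$ at any $a\in\mathbb C^k$ by setting
$$\theta_a(t)=e^{\pi H(a,t)+\frac\pi2H(a,a)}\,\theta(a+t). \tag{4}$$
Since $Q(a+t)=Q(t)-\pi\operatorname{Re}H(a,t)-\frac\pi2H(a,a)$, equations (2) and (3) show that
$$\theta_a\ \text{ lifts }\ t\mapsto p(a+t),\qquad G_F\circ\theta_a=Q. \tag{5}$$

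## 3. Proof of part (a)

The formula for $\sigma^*T$ is Lemma 1.

**The bundle.** Let $\gamma\in\Gamma$. By (5) and the uniqueness principle, $\theta=\alpha(\gamma)\theta_\gamma$ for a constant $\alpha(\gamma)\in S^1$. In other words,
$$\theta(x)=e_\gamma(x)\,\theta(x+\gamma). \tag{6}$$
Applying (6) twice gives $e_{\gamma+\delta}(0)=e_\gamma(\delta)\,e_\delta(0)$, which simplifies to
$$\alpha(\gamma+\delta)=\alpha(\gamma)\alpha(\delta)\,e^{i\pi\operatorname{Im}H(\gamma,\delta)}.$$
Exchanging $\gamma$ and $\delta$ gives $e^{2i\pi\operatorname{Im}H(\gamma,\delta)}=1$. So $(H,\alpha)$ is a type.

**The covering.** Define
$$\tilde\sigma\{x,u\}=u\,\theta(x).$$
This is well defined by (6), and it induces $\sigma$ on the bases. Since $\theta(x)$ spans the line $\sigma(\dot x)$, the map $\{x,u\}\mapsto(\dot x,u\theta(x))$ is an isomorphism of line bundles $L(H,\alpha)\to\sigma^*\mathcal O(-1)$. It identifies $L(H,\alpha)^-$ with
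$$\{(a,z)\in A\times(\mathbb C^{k+1}\setminus\{0\}):\sigma(a)=[z]\},$$
and $\tilde\sigma$ with the second projection.

Let $G$ act on the first factor. Over a standard affine chart $W$ of $\mathbb P^k$, the map $\tilde\sigma$ is then
$$\sigma\times\mathrm{id}:\sigma^{-1}(W)\times\mathbb C^*\to W\times\mathbb C^*.$$
So it is a Galois covering with group $G$.

**The hypersurface.** Put $\Sigma=\tilde\sigma^{-1}(\partial\Omega_F)$. As $\tilde\sigma$ is onto, $\tilde\sigma(\Sigma)=\partial\Omega_F$. By (2) and (3),
$$\Sigma=\big\{\{x,u\}:\log|u|=\tfrac\pi2H(x,x)\big\}.$$
This is a circle bundle over $A$, so it is compact. The local substitution $u=e^{\pi w/2}$ turns it into the quadric (1), so it is spherical. ∎

## 4. Proof of part (b)

**Lemma 3.** *Let $K\subset GL_k(\mathbb C)$ be a finite group such that $\mathbb C^k/K$ is a $k$-dimensional complex manifold near $0$. Then the algebra of $K$-invariant polynomials has algebraically independent homogeneous generators $P_1,\dots,P_k$ such that $P=(P_1,\dots,P_k)$ induces a biholomorphism $\Phi:\mathbb C^k/K\to\mathbb C^k$.*

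*Proof.* Let $E$ be the cotangent space of the *quotient* at $0$. A holomorphic germ $h$ at $0\in\mathbb C^k/K$ is an invariant germ on $\mathbb C^k$. The homogeneous terms of its Taylor series $\sum h_m$ are invariant polynomials. The series converges uniformly near $0$ in $\mathbb C^k$, hence also near $0$ in the quotient. Therefore $dh=\sum dh_m$ in $E$.

It follows that the differentials of homogeneous invariants span the finite-dimensional space $E$. Choose homogeneous invariants $P_1,\dots,P_k$, of degrees $m_j\ge1$, whose differentials form a basis. By the inverse function theorem, $\Phi$ is a biholomorphism between two neighbourhoods of $0$.

The map $\Phi$ intertwines the dilations $t\mapsto\lambda t$ and $(y_j)\mapsto(\lambda^{m_j}y_j)$. For small $\lambda\ne0$, these carry any given compact sets into those neighbourhoods. So $\Phi$ is injective, surjective and everywhere locally biholomorphic.

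Since $P$ is onto, the $P_j$ are algebraically independent. If $R$ is an invariant polynomial, expanding the entire function $R\circ\Phi^{-1}$ gives $R=\sum_\nu c_\nu P^\nu$. Each $P^\nu$ is homogeneous, so $R$ is the sum of the finitely many terms of degree at most $\deg R$. Thus the $P_j$ generate. ∎

Now take $z_0$, $x_0$ and $K$ as in (b), and put $p_0(t)=p(x_0+t)$. In the coordinate $t$ the group $K$ acts linearly, and $p_0\circ U=p_0$ for $U\in K$. Hence $U$ preserves $p_0^*T=dd^cQ$, which means that $Q\circ U=Q$.

Choose a ball $B=\{Q<r\}$ so small that $x_0+B$ embeds in $A$ and is disjoint there from its images under $G\setminus K$. Then $p_0$ identifies $B/K$ with an open subset of $A/G=\mathbb P^k$. So Lemma 3 applies and provides $P$ and $\Phi$. Put $V_0=\Phi(B/K)$.

For $U\in K$, the maps $\theta_{x_0}$ and $\theta_{x_0}\circ U$ both lift $p_0$, and both pull $G_F$ back to $Q$. They agree at $0$, so by the uniqueness principle they are equal. Thus $\theta_{x_0}$ is $K$-invariant and factors holomorphically through $P$.

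Since $G_F(z_0)=0=G_F(\theta_{x_0}(0))$, we have $z_0=c\,\theta_{x_0}(0)$ with $|c|=1$. Write $c\,\theta_{x_0}=s\circ P$ with $s$ holomorphic, so that $s(0)=z_0$.

The map $y\mapsto[s(y)]=p_0(\Phi^{-1}(y))$ is a biholomorphism from $V_0$ onto an open subset of $\mathbb P^k$. Therefore
$$\Psi(y,w)=e^{\pi w/2}\,s(y),\qquad y\in V_0,\quad |w|<1,$$
is a biholomorphism onto a neighbourhood of $z_0=\Psi(0,0)$ in $\mathbb C^{k+1}$. By (2) and (5),
$$G_F\circ\Psi(y,w)=\tfrac\pi2\Big(\operatorname{Re}w-H\big(\Phi^{-1}(y),\Phi^{-1}(y)\big)\Big).$$
The right-hand side is well defined because $K$ preserves $H$. Since $\partial\Omega_F=\{G_F=0\}$, we obtain the stated equation.

If $K$ is trivial, we may take $\Phi=\mathrm{id}$. The equation is then (1), so $\partial\Omega_F$ is spherical near $z_0$. This completes the proof of the theorem. ∎

**Remark.** The lifted dynamics of [Du, Proposition 3.2] was not needed, but it follows from the same principle. The maps $F\circ\theta$ and $\theta_b\circ M$ both lift $p\circ D$, and both pull $G_F$ back to $d\cdot Q=Q\circ M$. Hence $F\circ\theta=c\,\theta_b\circ M$ for some constant $c$ of modulus one, that is,
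$$F\big(\tilde\sigma\{x,u\}\big)=\tilde\sigma\big\{Dx,\ c\,e^{\pi H(b,Mx)+\frac\pi2H(b,b)}\,u^d\big\}.$$

## References

These are cited for credit and comparison. The proof uses no result from them.

- **[BD]** F. Berteloot and C. Dupont, *Une caractérisation des endomorphismes de Lattès par leur mesure de Green*, Comment. Math. Helv. 80 (2005), 433–454.
- **[BL1]** F. Berteloot and J.-J. Loeb, *Spherical hypersurfaces and Lattès rational maps*, J. Math. Pures Appl. 77 (1998), 655–666.
- **[BL2]** F. Berteloot and J.-J. Loeb, *Une caractérisation géométrique des exemples de Lattès de $\mathbb P^k$*, Bull. Soc. Math. France 129 (2001), 175–188.
- **[C]** H. Cartan, *Quotient d'un espace analytique par un groupe d'automorphismes*, in *Algebraic Geometry and Topology*, Princeton Univ. Press, 1957, 90–102.
- **[Di]** T.-C. Dinh, *Sur les applications de Lattès de $\mathbb P^k$*, J. Math. Pures Appl. 80 (2001), 577–592; arXiv:math/0011226.
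- **[Du]** C. Dupont, *Exemples de Lattès et domaines faiblement sphériques de $\mathbb C^n$*, Manuscripta Math. 111 (2003), 357–378; arXiv:math/0110264. Numbering and comparisons refer to the arXiv version.
- **[MB]** L. Moret-Bailly, *Métriques permises*, Astérisque 127 (1985), 29–87.
- **[P]** D. Prill, *Local classification of quotients of complex manifolds by discontinuous groups*, Duke Math. J. 34 (1967), 375–386.
- **[ST]** G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.
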